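\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pa}[1]{\left( #1 \right)}
\newcommand{\kac}{\mathbb{S}^{N-1}(\sqrt{N})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\title{On The Optimal Rate In The Subadditivity Of The Entropy On The Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The entropy on the sphere $\kac$ is subadditive up to a sharp factor $2$. Einav showed that the factor improves to $1+o(1)$ for densities with a bounded moment of order $k>2$, controlled Fisher information, and entropy at least proportional to $N$. We remove the condition on the entropy, as well as a condition near the poles, and find the optimal order of the error: it is $N^{-(k-2)/8}(\log N)^{-3/4}$ for $2<k<8$ and $N^{-(k-2)/k}$ for $k\geq 8$. We also find the optimal additive error, and show that neither of the two remaining conditions can be dropped.
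\end{abstract}
\maketitle

\section{Introduction.}\label{sec: intro}
The equivalence of ensembles asserts that a system of $N$ particles with fixed energy resembles, for large $N$, a system of independent particles at fixed temperature. The first is described by the uniform probability measure $\sigma$ on $\kac$, and the second by the product of $N$ copies of the standard Gaussian density $\gamma$. Relative entropy with respect to a product measure is subadditive: the entropies of the marginals add up to at most the total entropy. This paper measures how much of that property survives on the sphere. We assume throughout that $N\geq 12$.

\begin{definition}
Let $F$ be a probability density on $\kac$ with respect to $\sigma$, and let $\E$ denote expectation under $\mu=F\sigma$. Let $\Pi_j$ and $s$ be the Lebesgue densities of the coordinate $v_j$ under $\mu$ and under $\sigma$, and let $F_j=\Pi_j/s$. We write
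\[
H=H(F)=\int F\log F\,d\sigma,\qquad H_j=\int F_j\log F_j\,d\sigma,\qquad S=S(F)=\sum_{j=1}^N H_j .
\]
\end{definition}
Only densities with $H<\infty$ will be considered. The basic result is due to Carlen, Lieb and Loss \cite{CLL}.
\begin{theorem}\label{thm: CLL}
For every $F$ one has $S\leq 2H$, and the constant $2$ is sharp. Moreover, for any non-negative functions $f_j$ of one variable,
\begin{equation}\label{eq: CLL}
\int \prod_{j=1}^N f_j(v_j)\,d\sigma\leq \prod_{j=1}^N\Norm{f_j}_{L^2(s)} .
\end{equation}
\end{theorem}
Other proofs and extensions can be found in \cite{BCM,BCLM,CS}. To bring the constant close to $1$ one has to restrict the class of densities, for which we use the following quantities.
\begin{definition}
The averaged moments and the averaged marginal Fisher information of $F$ are
\[
\cM_k=\frac1N\sum_{j=1}^N\E|v_j|^k,\qquad \cI=\frac1N\sum_{j=1}^N\cI_j,\qquad
\cI_j=4\int_{-\sqrt N}^{\sqrt N}\pa{1-\frac{v^2}{N}}\left|\frac{d}{dv}\sqrt{\Pi_j}\right|^2dv .
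\]
The Fisher information on the sphere is $I_N(F)=\int|\nabla_{\mathbb S}\log F|^2F\,d\sigma$.
\end{definition}
The closest earlier work is that of Einav \cite{Einav}, whose two main theorems can be summarised as follows.
\begin{theorem}\label{thm: Einav}
Let $k>2$. Assume that $\cM_k\leq A$, that $H\geq C_HN$ with $C_H>0$, and that one of the following holds:\\
$(a)$ $\frac1N\sum_j\int_\R(\Pi_j')^2/\Pi_j\leq B$;\\
$(b)$ $I_N(F)\leq BN$, and $\frac1N\sum_j\E(1-v_j^2/N)^{-q/(q-2)}\leq B$ for some $2<q<k$.\\
Then $S\leq(1+\epsilon_N)H$ with an explicit $\epsilon_N\to0$.
\end{theorem}
The error $\epsilon_N$ obtained there is at best of order $N^{-(k-2)/(4k)}$. Both $(a)$ and $(b)$ bound $\cI$. This is clear for $(a)$. For $(b)$ the first half suffices: $\cI_j\leq I_N(F_j)+2$ by \cite[Lemma 3.5]{Einav} and $\sum_jI_N(F_j)\leq2I_N(F)$ by \cite{BCM}, so that
\begin{equation}\label{eq: fisher comparison}
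\cI\leq \frac{2I_N(F)}{N}+2 .
\end{equation}
Our main theorems are the following.
\begin{theorem}\label{thm: main}
Let $k>2$ and $A,B\geq1$. There exists $C=C(k,A,B)$ such that every $F$ with $\cM_k\leq A$ and $\cI\leq B$ satisfies
\[
S\leq\big(1+C\varepsilon_k(N)\big)H,\qquad
\varepsilon_k(N)=\begin{cases}N^{-\frac{k-2}{8}}(\log N)^{-\frac34}& 2<k<8,\\ N^{-\frac{k-2}{k}}& k\geq8.\end{cases}
\]
\end{theorem}
\begin{theorem}\label{thm: additive}
$(i)$ There exists an absolute constant $C$ such that every $F$ satisfies
\[
S\leq\frac{N}{N-3}H+\cP+C,\qquad \cP=\frac N2\sum_{j=1}^N\E\left[-\log\pa{1-\frac{v_j^2}{N}}-\frac{v_j^2}{N}\right].
\]
$(ii)$ If $\cI\leq B$ then $S\leq H+C(B)\,\cM_4$. In particular, under the conditions of Theorem \ref{thm: main},
\begin{equation}\label{eq: additive}
S\leq H+CN^{\frac{(4-k)_+}{2}} .
\end{equation}
\end{theorem}
\begin{theorem}\label{thm: optimal}
Let $k>2$. There exist $A,B,c>0$ such that, for all large $N$, each of the following is satisfied by some density with $0<H<\infty$:\\
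$(i)$ $\cM_k\leq A$, $I_N(F)\leq BN$ and $S\geq(1+c\,\varepsilon_k(N))H$;\\
$(ii)$ $\cM_k\leq A$, $I_N(F)\leq BN$, $cN\leq H\leq BN$ and $S\geq H+cN^{(4-k)_+/2}$;\\
$(iii)$ $I_N(F)\leq BN$, $H\geq cN$ and $S\geq(1+c)H$;\\
$(iv)$ $\cM_k\leq A$, $H\geq N$ and $S/H$ is as close to $2$ as we wish.\\
The densities in $(ii)$ also satisfy the pole condition in Theorem \ref{thm: Einav}$(b)$, with a bound depending on $q$.
\end{theorem}
Theorem \ref{thm: main} needs neither the lower bound on the entropy nor the pole condition, and for every $k>2$ its error is of smaller order than that of Theorem \ref{thm: Einav}. If the bound $H\geq C_HN$ is kept, \eqref{eq: additive} improves the error further, to $N^{-\min(1,(k-2)/2)}$. Theorem \ref{thm: optimal} shows that both rates are optimal, including the power of the logarithm, and that neither condition of Theorem \ref{thm: main} suffices alone.

The proof in \cite{Einav} extends $F$ to $\R^N$ and applies the HWI inequality, which leaves an additive error. Our proof of Theorem \ref{thm: main} starts instead from a weighted subadditivity inequality, valid for all densities, in which the entropy of the $j$-th marginal is weighted by $1-v_j^2/N$. We apply it after conditioning on the fast particles, and use the fact that two fast particles repel each other under $\sigma$. The weighted inequality is obtained by the heat flow method of \cite{CLL,BCM}. We also make repeated use of the duality between entropy inequalities and product inequalities, as in \cite{CLL,CC}.

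The question has its origin in Kac's model. Villani \cite{Villani} bounded the ratio of entropy production to entropy in that model from below by $2/(N-1)$, and Carlen \cite{Carlen} recovered this bound by an induction in which the factor $2$ of Theorem \ref{thm: CLL} causes the loss in $N$. Gao, Wang and Xia \cite{GWX} recently proved that Villani's bound is exact, so any improvement must concern restricted classes of densities, as in \cite{CCE}. Since the entropy decreases along Kac's flow, a lower bound on $H/N$ is an unnatural restriction in this context, as is pointed out in \cite[Section 7]{Einav}.

Section \ref{sec: marginals} collects estimates on marginals and conditional densities. The weighted inequality is proved in Section \ref{sec: weighted}, a comparison with the Gaussian in Section \ref{sec: gaussian}, and the estimates for densities of small entropy in Section \ref{sec: small}. Theorems \ref{thm: main} and \ref{thm: additive} are proved in Section \ref{sec: proofs}, and Theorem \ref{thm: optimal} in Section \ref{sec: examples}. Section \ref{sec: final} contains some remarks, and two computations are left to the Appendix.

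\section{Marginals and Conditional Densities.}\label{sec: marginals}
The letters $c,C$ denote positive constants that are independent of $N$ and $F$. They are absolute in this section, and later depend on $k,A,B$ when these are present. We use Gibbs' inequality
\begin{equation}\label{eq: gibbs}
\E\Phi\leq H+\log\int e^\Phi d\sigma ,
\end{equation}
which is an equality when $F$ is proportional to $e^\Phi$, and its analogue for the marginals. The function $\phi(x)=x\log x-x+1$ satisfies, for $x\geq0$,
\begin{equation}\label{eq: young}
xy\leq\phi(x)+e^y-1\quad(y\in\R),\qquad |x-1|y\leq\phi(x)+\tfrac12y^2e^y\quad(y\geq0),
\end{equation}
as well as $(\sqrt x-1)^2\leq\phi(x)$.

Under the uniform measure on $\mathbb S^{n-1}(\rho)$ each coordinate has the density
\[
s_{n,\rho}(v)=\frac{\lambda_n}{\rho}\pa{1-\frac{v^2}{\rho^2}}_+^{\frac{n-3}{2}},\qquad
\lambda_n=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)}=\sqrt{\frac{n}{2\pi}}\pa{1-\frac{3}{4n}+O(n^{-2})},
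\]
and $\lambda_n$ is increasing. Let $D=\{v\in\R:v^2\leq3N/4\}$. Then $s=s_{N,\sqrt N}$ satisfies
\begin{equation}\label{eq: s bounds}
s\leq Ce^{-v^2/4}\ \text{ on }\R,\qquad s\geq ce^{-v^2}\ \text{ and }\ |s'/s|\leq4|v|\ \text{ on }D .
\end{equation}
The Fisher information enters our upper bounds only through the next lemma.
\begin{lemma}\label{lem: sup}
Let $q_j=\sqrt{\Pi_j}-\sqrt s$ on $D$. Then
\[
\Norm{q_j}_{L^2(D)}^2\leq H_j,\qquad \Norm{q_j}_{L^\infty(D)}^4\leq CH_j(1+\cI_j),\qquad \sup_D\Pi_j\leq C(1+\cI_j)^{\frac12}.
\]
\end{lemma}
\begin{proof}
We have $\Norm{q_j}_2^2\leq\int(\sqrt{F_j}-1)^2s\leq\min(H_j,2)$, and $\Norm{q_j'}_2^2\leq C(1+\cI_j)$ by \eqref{eq: s bounds}. Now use $\Norm{q}_\infty^2\leq|D|^{-1}\Norm{q}_2^2+2\Norm{q}_2\Norm{q'}_2$.
\end{proof}
Let $J$ be a non-empty set of indices, and fix $v_J=(v_i)_{i\in J}$ with $|v_J|^2<N$ and $|v_i|\geq2$ for all $i\in J$. Put
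\[
m=|J|,\qquad \theta=\frac1N\sum_{i\in J}v_i^2,\qquad \theta_*=\frac1N\max_{i\in J}v_i^2 ,
\]
so that $m\leq N\theta/4$. Under $\sigma$, given $v_J$, the other coordinates are uniform on the sphere of radius $\sqrt{N(1-\theta)}$ in $\R^{N-m}$. Let $s_J$ be their common density and let $\kappa_J=s_J/s$. Let $K_J$ be the density of $v_J$ under $\sigma$, divided by $\prod_{i\in J}s(v_i)$. For $J=\emptyset$ we set $\theta=\theta_*=0$ and $\kappa_J=K_J=1$. The following is proved in the Appendix.
\begin{lemma}\label{lem: conditioning}
In this setting:\\
$(i)$ $\kappa_J(v)\leq(1-\theta)^{-1/2}\exp\pa{-\frac{\theta v^2}{4(1-\theta)}}$.\\
$(ii)$ $\log K_J\leq-\frac{N}{16}\,\frac{\theta(\theta-\theta_*)}{1-\theta_*}$. In particular $K_J\leq1$.\\
$(iii)$ If $\theta\leq\frac9{10}$, then $\kappa_J(v)=\kappa_0+\kappa_1v^2+\zeta(v)$ for $v^2\leq N/20$, where
\[
0<\kappa_0\leq C,\qquad|\kappa_1|\leq C\theta,\qquad|\zeta(v)|\leq C\min(\theta v^2,\theta^2v^4).
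\]
\end{lemma}

\section{The Entropy Relation - A Weighted Inequality.}\label{sec: weighted}
In this section only, $\sigma$ is the uniform measure on the unit sphere $\mathbb S^{n-1}$, $n\geq3$, whose coordinates we denote by $x_j$.
\begin{theorem}\label{thm: weighted}
Every probability density $F$ on $\mathbb S^{n-1}$ satisfies
\begin{equation}\label{eq: weighted}
\sum_{j=1}^n\int(1-x_j^2)\,\phi(F_j)\,d\sigma\leq\frac{n+1}{n-1}\,H(F).
\end{equation}
\end{theorem}
\begin{proof}
Let $F$ be smooth and positive. The marginal $F_j$ is the average of $F$ over the rotations that fix the $j$-th axis. These rotations preserve the field $\nabla x_j=e_j-x_jx$, so $\nabla F_j\cdot\nabla x_j$ is the average of $\nabla F\cdot\nabla x_j$. Since $\nabla F_j$ is parallel to $\nabla x_j$ and $|\nabla x_j|^2=1-x_j^2$, the Cauchy--Schwarz inequality gives
\[
\int(1-x_j^2)\frac{|\nabla F_j|^2}{F_j}d\sigma=\int\frac{(\nabla F_j\cdot\nabla x_j)^2}{F_j}d\sigma\leq\int\frac{(\nabla F\cdot\nabla x_j)^2}{F}d\sigma .
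\]
For a tangent vector $\xi$ we have $\sum_j(\xi\cdot\nabla x_j)^2=|\xi|^2$. Hence
\begin{equation}\label{eq: weighted fisher}
\sum_{j=1}^n\int(1-x_j^2)\frac{|\nabla F_j|^2}{F_j}d\sigma\leq\int\frac{|\nabla F|^2}{F}d\sigma .
\end{equation}
Let $F^t=e^{t\Delta}F$, whose marginals are $F_j^t=e^{t\Delta}F_j$, and let $Q(t)$ be the left hand side of \eqref{eq: weighted} for $F^t$. We have $\partial_t\phi(F_j^t)=\Delta\phi(F_j^t)-|\nabla F_j^t|^2/F_j^t$ and $\Delta(1-x_j^2)=2nx_j^2-2\geq-2$. As $\phi\geq0$, \eqref{eq: weighted fisher} and Theorem \ref{thm: CLL} yield
\[
-Q'(t)\leq\int\frac{|\nabla F^t|^2}{F^t}d\sigma+2S(F^t)\leq-\frac{d}{dt}H(F^t)+4H(F^t).
\]
The logarithmic Sobolev inequality $H(F)\leq\frac1{2(n-1)}\int|\nabla F|^2/F\,d\sigma$ of \cite{MW} implies $H(F^t)\leq e^{-2(n-1)t}H(F)$. Since $Q(t)\to0$, integration over $t>0$ gives \eqref{eq: weighted}. For general $F$, apply the result to the smooth positive density $F^t$, let $t\to0$, and use Fatou's lemma together with $H(F^t)\leq H(F)$.
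\end{proof}
\begin{corollary}\label{cor: dual}
Let $0<r<1$ and $0<p\leq\frac{n-1}{n+1}(1-r)$. Let $a_j\geq0$ be bounded functions with $a_j(x)=1$ for $x^2>r$. Then
\[
\log\int\prod_{j=1}^na_j(x_j)^p\,d\sigma\leq p\sum_{j=1}^n\int(a_j(x_j)-1)\,d\sigma .
\]
\end{corollary}
\begin{proof}
Let $Z$ be the integral on the left. We may assume $Z>0$, and set $F=Z^{-1}\prod_ja_j^p$. Then $\log Z=p\sum_j\int F_j\log a_j\,d\sigma-H(F)$. By \eqref{eq: young}, $F_j\log a_j\leq\phi(F_j)\one_{\{x_j^2\leq r\}}+a_j-1$. By \eqref{eq: weighted}, $p\sum_j\int_{\{x_j^2\leq r\}}\phi(F_j)\,d\sigma\leq H(F)$.
\end{proof}

\section{The Entropy Relation - From The Sphere To The Gaussian.}\label{sec: gaussian}
The additive estimates rest on the sharp Young inequality \cite{BL}: for non-negative functions $g_j$ on $\R$ and $p=\frac N{N-1}$,
\begin{equation}\label{eq: sharp young}
\sup\,(g_1*\dots*g_N)\leq\pa{\frac{p^{N-1}}{N}}^{\frac12}\prod_{j=1}^N\Norm{g_j}_p\leq\sqrt{\frac eN}\prod_{j=1}^N\Norm{g_j}_p .
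\end{equation}
It was used in \cite{CLL} for a linear constraint. We apply it to the energies $v_j^2$.
\begin{lemma}\label{lem: gaussian}
There exists an absolute constant $C$ such that, for any probability densities $\Pi_1,\dots,\Pi_N$ on $\R$,
\[
\int\prod_{j=1}^N\pa{\frac{\Pi_j(v_j)}{\gamma(v_j)}}^{1-\frac3N}d\sigma\leq C .
\]
\end{lemma}
\begin{proof}
Let $f_j=(\Pi_j/\gamma)^{1-3/N}$, let $\chi_n$ be the chi-square density with $n$ degrees of freedom, and let $g_j(y)=\frac12(f_j(\sqrt y)+f_j(-\sqrt y))\chi_1(y)$ for $y>0$. Since $\sigma$ is the Gaussian measure conditioned on $|v|^2=N$,
\[
\int\prod_jf_j(v_j)\,d\sigma=\frac{(g_1*\dots*g_N)(N)}{\chi_N(N)},
\]
and $\chi_N(N)\geq c/\sqrt N$ by Stirling's formula. Using convexity, the bound $\chi_1(v^2)\leq|v|^{-1}$, and H\"older's inequality with exponents $\frac{N-1}{N-3}$ and $\frac{N-1}2$, we find
\[
\Norm{g_j}_p^p\leq\int f_j^p\,|v|^{-\frac1{N-1}}\gamma\,dv\leq\pa{\int\Pi_j\,dv}^{\frac{N-3}{N-1}}\pa{\int|v|^{-\frac12}\gamma\,dv}^{\frac2{N-1}}.
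\]
Thus $\prod_j\Norm{g_j}_p\leq(\int|v|^{-1/2}\gamma\,dv)^2$, and \eqref{eq: sharp young} completes the proof.
\end{proof}
As in \cite[Section 4]{Einav}, we will pass from $\gamma$ to $s$ by the explicit formula for $s$, which gives
\begin{equation}\label{eq: gamma over s}
\log\frac{\gamma(v)}{s(v)}\leq\frac CN+\frac N2\left[-\log\pa{1-\frac{v^2}N}-\frac{v^2}N\right].
\end{equation}
On $D$ the right hand side is at most $C(1+v^4)/N$.

\section{The Entropy Relation - Densities Of Small Entropy.}\label{sec: small}
An additive error is of no use when $H$ is small. In this section we assume that $\cM_k\leq A$, that $\cI\leq B$, and that $N$ is large in terms of $k,A,B$. We begin with a perturbative regime, where we need the linearised inequality of \cite{CCL} (see also \cite[Section 1]{CLL}). In dual form, it says that functions $g_j(v_j)$ of mean zero satisfy
\begin{equation}\label{eq: linear}
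\int\Big(\sum_{j=1}^Ng_j(v_j)\Big)^2d\sigma\leq\pa{1+\frac3{N+1}}\sum_{j=1}^N\Norm{g_j}_{L^2(s)}^2 .
\end{equation}
\begin{lemma}\label{lem: tiny}
If $S\leq N^{-10}$ then $S\leq H+CS/N$.
\end{lemma}
\begin{proof}
By \eqref{eq: gibbs} with $\Phi=\sum_j\log F_j$, it is enough to prove that $\int\prod_jF_j\,d\sigma\leq1+CS/N$. Write $F_j=1+g_j+d_j$ with $g_j=\min(F_j,2)-1$ and $d_j=(F_j-2)_+$. Then $g_j^2+d_j\leq C\phi(F_j)$ and $\int g_js=-\int d_js$. Telescoping,
\[
\prod_jF_j\leq\prod_j(1+g_j)+\sum_jd_j\prod_{i\neq j}F_i .
\]
Expand the first product. By \eqref{eq: linear}, applied after subtracting the means, the terms of degree two contribute at most $CS/N+CS^2$ to the integral. By \eqref{eq: CLL}, the terms of higher degree contribute at most $\sum_{m\geq3}(C\sqrt{NS})^m/m!\leq CS/N$. Hence
\[
\int\prod_j(1+g_j)\,d\sigma\leq1-\sum_j\int d_js+\frac{CS}N .
\]
Since $\cI_j\leq BN$, Lemma \ref{lem: sup} gives $|F_j-1|\leq C(NS)^{1/4}\leq N^{-2}$ on $[-2,2]$. So $d_j$ vanishes there, and $F_i\leq1+N^{-2}+e_i$ with $e_i=|F_i-1|\one_{\{|v|>2\}}$. By Pinsker's inequality, $\int e_is\leq\sqrt{2S}\leq N^{-2}$. Expanding, and using $K_J\leq1$ in each term, we obtain
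\[
\int d_j\prod_{i\neq j}(1+N^{-2}+e_i)\,d\sigma\leq(1+2N^{-2})^N\int d_js\leq\int d_js+\frac{CH_j}{N}.
\]
Adding these estimates proves the lemma.
\end{proof}
For the rest of the section we assume that
\[
N^{-10}\leq S\leq h_0N ,
\]
where $h_0=h_0(k,A,B)<1/25$ is a small constant, and we write
\[
h=\frac SN,\qquad\delta=N^{1-\frac k2},\qquad R=(2AN)^{\frac1k},\qquad p=1-\frac{11R^2}N .
\]
As $N$ is large, $4\leq R^2\leq N/20$. The quantity $\omega=\int_{|v|>R}e^{v^2/8}s\,dv$ decays faster than any power of $N$, so $N\omega\leq S/N$.

Let $J=J(v)=\{j:|v_j|>R\}$ be the set of fast particles, let $m,\theta,\theta_*$ be as in Section \ref{sec: marginals}, and let $\beta_j=\mu(|v_j|>R)$. The moment bound gives
\begin{equation}\label{eq: theta moment}
\sum_j\beta_j\leq\frac12,\qquad\E\theta\leq AR^{2-k}=\frac{R^2}{2N},
\end{equation}
while \eqref{eq: young} with $y=v^2/8$ gives
\begin{equation}\label{eq: theta entropy}
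R^2\sum_j\beta_j\leq N\,\E\theta\leq8(S+N\omega)\leq CS .
\end{equation}
Define $a_j=F_j/(1-\beta_j)$ on $[-R,R]$ and $a_j=1$ elsewhere. These functions are bounded by Lemma \ref{lem: sup}, and $0\leq\int(a_j-1)s\leq\omega$. Since $F_j\log F_j\geq-1$,
\[
0\leq\int\phi(a_j)s\leq\int a_j\log a_j\,s\leq2(H_j+\omega)+2\beta_j .
\]
Consequently
\begin{equation}\label{eq: a entropy}
\sum_j\int\phi(a_j)s\leq CS,\qquad\E\sum_{j\notin J}\log a_j(v_j)=\sum_j(1-\beta_j)\int a_j\log a_j\,s\leq CS .
\end{equation}
The contribution of the slow particles is measured by
\[
Z_J=\int\prod_{j\notin J}a_j(v_j)^p\,d\sigma(\,\cdot\,|v_J).
\]
\begin{lemma}\label{lem: reduction}
If $W$ is a bounded function of $(J,v_J)$ with $K_JZ_J\leq e^W$, then
\[
S\leq H+\frac{CR^2}{N}S+\E W .
\]
\end{lemma}
\begin{proof}
Let
\[
\Phi=\sum_{j\in J}\log\frac{F_j(v_j)}{1-\beta_j}+p\sum_{j\notin J}\log a_j(v_j)-W .
\]
On the set where $J(v)$ equals a given $J$, integrate first the slow coordinates, dropping the restriction $|v_j|\leq R$, and then the fast ones. This gives
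\[
\int e^\Phi d\sigma\leq\sum_J\prod_{j\in J}\frac{\beta_j}{1-\beta_j}=\prod_{j=1}^N\frac1{1-\beta_j}.
\]
On the other hand,
\[
\E\Phi=S-\sum_j\log(1-\beta_j)-(1-p)\,\E\sum_{j\notin J}\log a_j-\E W .
\]
The result follows from \eqref{eq: gibbs} and \eqref{eq: a entropy}.
\end{proof}
We estimate $K_JZ_J$ according to the share of the energy that the fast particles carry.
\begin{lemma}\label{lem: moderate}
If $\theta\leq\frac9{10}$ then $\log(K_JZ_J)\leq C\big(\theta(S+1)+N\sqrt h\,\theta_*^2+N\omega\big)$.
\end{lemma}
\begin{proof}
The conditional sphere has $n\geq3N/4$ coordinates and squared radius at least $N/10$. Corollary \ref{cor: dual} applies to it with $r=10R^2/N$, and gives
\[
\log Z_J\leq p\sum_{j\notin J}\int(a_j-1)\kappa_Js\,dv .
\]
This settles the case $J=\emptyset$. Otherwise we insert the expansion of Lemma \ref{lem: conditioning}$(iii)$, recalling that $a_j-1$ vanishes outside $[-R,R]$. The term $\kappa_0$ contributes at most $CN\omega$.

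For the term $\kappa_1v^2$ we use the conservation of energy, $\sum_j\int v^2F_js=N$, which gives
\[
\sum_{j=1}^N\int(a_j-1)v^2s=-N\E\theta+N\int_{|v|>R}v^2s+\sum_{j=1}^N\frac{\beta_j}{1-\beta_j}\int_{|v|\leq R}v^2F_js .
\]
By \eqref{eq: theta entropy}, this is at most $CS$ in absolute value. The indices in $J$ have to be removed from the sum, and $\sum_{j\in J}\int|a_j-1|v^2s\leq C(S+m)$ by \eqref{eq: young} and \eqref{eq: a entropy}. So $\kappa_1v^2$ contributes at most $C\theta(S+m)$.

For the remainder take $0<\eta\leq c/\theta$, with $c$ so small that $\eta|\zeta|\leq v^2/8$. The second inequality in \eqref{eq: young}, with $y=\eta|\zeta|$, gives
\[
\sum_j\int|a_j-1||\zeta|s\leq\frac{CS}\eta+CN\eta\theta^4 .
\]
With $\eta=\min(c/\theta,\sqrt h/\theta^2)$ this is at most $C\theta S+CN\sqrt h\,\theta^2$.

Finally, $\theta^2\leq\theta_*^2+2\theta(\theta-\theta_*)$ and $m\leq1+N(\theta-\theta_*)/R^2$. Therefore
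\[
\log Z_J\leq C\big(\theta(S+1)+N\sqrt h\,\theta_*^2+N\omega\big)+C\big(\sqrt h+R^{-2}\big)N\theta(\theta-\theta_*).
\]
For small $h_0$ and large $N$, the last term is at most $-\log K_J$ by Lemma \ref{lem: conditioning}$(ii)$.
\end{proof}
\begin{lemma}\label{lem: condensed}
If $\theta>\frac9{10}$ then
\[
\log(K_JZ_J)\leq CNh^{\frac14}\one_{\{1-\theta_*\leq\sqrt h\}}+CNh^{\frac5{16}}\one_{\{\theta_*>4/5\}} .
\]
\end{lemma}
\begin{proof}
Let $\ell=\sqrt{1-\theta}$. By \eqref{eq: CLL} on the conditional sphere and Jensen's inequality, $Z_J\leq\prod_{j\notin J}\Norm{a_j}_{L^2(s_J)}^p$. Since $\sqrt{(1-\beta_j)a_j}\leq1+|q_j|s^{-1/2}\one_{[-R,R]}$, we have
\[
\log\Norm{a_j}_{L^2(s_J)}\leq2\beta_j+2\pa{\int_{-R}^Rq_j^4\,\frac{\kappa_J}{s}\,dv}^{\frac14}.
\]
By Lemma \ref{lem: conditioning}$(i)$, \eqref{eq: s bounds} and $\ell^2<\frac1{10}$, we have $\kappa_J/s\leq C\ell^{-1}e^{-v^2/(8\ell^2)}$ on $[-R,R]$. The last integral is therefore at most
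\[
C\min\pa{\Norm{q_j}_\infty^4,\ \ell^{-1}\Norm{q_j}_\infty^2\Norm{q_j}_2^2}\leq C\min\pa{H_j(1+\cI_j),\ \ell^{-1}H_j^{\frac32}(1+\cI_j)^{\frac12}},
\]
by Lemma \ref{lem: sup}. Summing over $j$ with H\"older's inequality, and using $\sum_j\beta_j\leq CNh$, we get
\[
\log Z_J\leq CNh^{\frac14}\min\pa{1,(h/\ell^2)^{\frac18}}.
\]
If $1-\theta_*\geq2\ell^2$, then $\theta-\theta_*\geq\frac12(1-\theta_*)$. In this case $\log K_J\leq-N/40$, so $K_JZ_J\leq1$ for small $h_0$. Otherwise $\theta_*>4/5$ and $h/\ell^2\leq2h/(1-\theta_*)$. The claim then follows from $K_J\leq1$, by separating the cases $1-\theta_*\leq\sqrt h$ and $1-\theta_*>\sqrt h$.
\end{proof}
\begin{theorem}\label{thm: intermediate}
If $N^{-10}\leq S\leq h_0N$ then $S\leq H+C\varepsilon_k(N)S$.
\end{theorem}
\begin{proof}
Let $W$ be the sum of the bounds in Lemmas \ref{lem: moderate} and \ref{lem: condensed}. Note that
\[
\frac{R^2}N+\delta^{\frac14}(\log N)^{-\frac34}\leq C\varepsilon_k(N).
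\]
By Lemma \ref{lem: reduction}, it is enough to bound the expectation of each term of $W$ by $C\varepsilon_k(N)S$.

By \eqref{eq: theta moment} and \eqref{eq: theta entropy}, $(S+1)\E\theta+N\omega\leq CSR^2/N$. Next,
\[
\E\theta_*^3\leq N^{-3}\sum_j\E\big[v_j^6\one_{\{|v_j|>R\}}\big]\leq C\big(\delta+(R^2/N)^3\big),
\]
where we use $|v_j|\leq\sqrt N$ if $k\leq6$, and $|v_j|>R$ if $k>6$. As $\E\theta_*\leq Ch$, the Cauchy--Schwarz inequality gives
\[
N\sqrt h\,\E\theta_*^2\leq CS\,(\E\theta_*^3)^{\frac12}\leq C\varepsilon_k(N)S .
\]
Markov's inequality gives $\mu(\theta_*>4/5)\leq C\min(\delta,h)$. Hence
\[
Nh^{\frac5{16}}\mu(\theta_*>4/5)\leq C\delta^{\frac5{16}}S\leq C\varepsilon_k(N)S .
\]
It remains to treat the event $1-\theta_*\leq\sqrt h$. The set $E_j=\{1-v_j^2/N\leq\sqrt h\}$ satisfies $\sigma(E_j)\leq C\sqrt Nh^{(N-3)/4}$. Integrating \eqref{eq: young} over $E_j$ with $y=\frac N8\log\frac1h$ gives
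\[
y\sum_j\mu(E_j)\leq S+CN^{\frac32}h^{\frac{N-6}8}\leq2S .
\]
The event also implies $\theta_*>4/5$, so
\[
Nh^{\frac14}\mu(1-\theta_*\leq\sqrt h)\leq CS\min\pa{\delta h^{-\frac34},\ \frac{h^{1/4}}{\log(1/h)}}.
\]
The first entry of the minimum decreases in $h$ and the second increases. At $h=\delta\log N$ both are of order $\delta^{1/4}(\log N)^{-3/4}$, which completes the proof.
\end{proof}

\section{Proof of the Main Theorems.}\label{sec: proofs}
\begin{proof}[Proof of Theorem \ref{thm: additive}]
$(i)$ Lemma \ref{lem: gaussian} and \eqref{eq: gibbs} give
\begin{equation}\label{eq: gaussian subadditivity}
\pa{1-\frac3N}\sum_{j=1}^N\int\Pi_j\log\frac{\Pi_j}\gamma\,dv\leq H+C .
\end{equation}
Since $\log F_j=\log(\Pi_j/\gamma)+\log(\gamma/s)$, the result follows from \eqref{eq: gamma over s}.

$(ii)$ Let $m_j=\max(1,\sup_D\Pi_j)$. By Lemma \ref{lem: sup} and concavity, $\sum_j\log m_j\leq CN$. Let $T(v)=\frac1N\sum_jv_j^4$, and note that $T\geq1$ on the sphere.

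On the set where all the coordinates lie in $D$, we have $\prod_j(\Pi_j/\gamma)^{3/N}\leq C$, because $\sum_jv_j^2=N$. There \eqref{eq: gamma over s} gives
\[
\prod_jF_j\leq e^{CT}\prod_j\pa{\frac{\Pi_j}{\gamma}}^{1-\frac3N}.
\]
If instead $v_j\notin D$ for some $j$, then $T\geq9N/16$ and $\sum_{i\neq j}v_i^2\leq N/4$. By \eqref{eq: s bounds},
\[
\prod_{i\neq j}F_i\leq\prod_{i\neq j}Cm_ie^{v_i^2}\leq e^{CN}.
\]
For a large enough $C'=C'(B)$, Lemma \ref{lem: gaussian} now gives
\[
\int e^{-C'T}\prod_jF_j\,d\sigma\leq C+Ne^{CN-9C'N/16}\leq C+1 .
\]
By \eqref{eq: gibbs}, $S\leq H+C'\cM_4+C$, and the last constant can be absorbed because $\cM_4\geq1$. Finally, $\cM_4\leq N^{(4-k)/2}\cM_k$ for $k\leq4$ and $\cM_4\leq\cM_k^{4/k}$ for $k\geq4$, which gives \eqref{eq: additive}.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: CLL} we may assume that $N$ is large, and it is enough to prove $S\leq H+C\varepsilon_k(N)S$. For $S\leq h_0N$ this is contained in Lemma \ref{lem: tiny} and Theorem \ref{thm: intermediate}. For $S>h_0N$, \eqref{eq: additive} gives
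\[
S-H\leq Ch_0^{-1}N^{-\min\pa{1,\frac{k-2}2}}S\leq C\varepsilon_k(N)S .\qedhere
\]
\end{proof}

\section{Extremal Examples.}\label{sec: examples}
We now prove Theorem \ref{thm: optimal}. Throughout, $N$ is large, $\delta=N^{1-k/2}$, and $\psi$ is a fixed probability density supported in $[1,2]$ such that $\sqrt\psi$ is smooth on $\R$. We identify measures with their densities.

\begin{proof}[Proof of $(iii)$, and of $(i)$ for $k\geq8$]
For $2\leq R\leq\sqrt N/2$ let $F=\psi(v_1-R)/s(v_1)$. By \eqref{eq: s bounds},
\[
\frac{R^2}4-C\leq H=H_1\leq CR^2,\qquad I_N(F)\leq CR^2 .
\]
Given $v_1$, the other coordinates are uniform on a sphere of radius at most $\sqrt N$, so $\cM_k\leq C(1+R^k/N)$. For $j\geq2$ we have $1-\E v_j^2=(\E v_1^2-1)/(N-1)\geq R^2/N$. Since $\int e^{-tv^2}s\leq1-t+\frac32t^2$ for $t\geq0$, Gibbs' inequality gives
\[
H_j\geq\sup_{t\geq0}\pa{\frac{tR^2}N-\frac{3t^2}2}=\frac{R^4}{6N^2}.
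\]
Hence $S\geq(1+cR^2/N)H$. Take $R=\sqrt N/2$ for $(iii)$ and $R=N^{1/k}$ for $(i)$.
\end{proof}
The other examples put a small mass near the poles, where the sharpness of the constant $2$ also originates. For $0<\ell\leq1/4$ let $\nu_\ell=G(v_N)\sigma$, with $G$ even, be the measure under which $y=\sqrt{1-v_N^2/N}$ has the density $\ell^{-1}\psi(y/\ell)$. Explicitly,
\[
G=\frac{\psi(y/\ell)\sqrt{1-y^2}}{2\lambda_N\,\ell\,y^{N-2}} .
\]
Using $|\nabla_{\mathbb S}y|^2\leq1/N$, and the fact that $(v_j)_{j<N}$ is uniform on the sphere of radius $y\sqrt N$ given $y$, we find
\begin{equation}\label{eq: cap}
\begin{gathered}
H(\nu_\ell)=(N-1)\log\frac1\ell+O(N),\qquad I_N(\nu_\ell)\leq\frac{CN}{\ell^2},\\
\delta\cM_k(\nu_\ell)\leq C,\qquad\int v_j^2\,d\nu_\ell\leq5\ell^2\quad(j<N).
\end{gathered}
\end{equation}
\begin{proof}[Proof of $(iv)$]
Let $\mu=(1-\delta)\sigma+\delta\nu_\ell$, so that $\cM_k\leq C$. Fix $N$ and let $\ell\to0$. By convexity, $H\leq\delta(N-1)\log\frac1\ell+O(1)$. For an event $E$ depending only on $v_j$, \eqref{eq: young} gives $H_j\geq\mu(E)\log\frac1{\sigma(E)}-1$. Take $E=\{|v_j|\leq2\ell\sqrt N\}$ for $j<N$, and $E=\{y\leq2\ell\}$ for $j=N$. These events have $\mu(E)\geq\delta$, and $\sigma(E)$ is $O(\ell)$ and $O(\ell^{N-1})$ respectively. So $S\geq2\delta(N-1)\log\frac1\ell-O(1)$. With Theorem \ref{thm: CLL}, this shows that $H\to\infty$ and $S/H\to2$.
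\end{proof}
For the remaining cases we replace $\sigma$ in this mixture by a conditioned tensorisation, as in \cite{CCRLV,Einav}. Let $u$ be smooth, even and supported in $[-1,1]$, with $|u|\leq\frac12$. For $M\leq N$ set
\begin{equation}\label{eq: mixture}
\mu_0=\frac1Z\prod_{j\leq M}(1+u(v_j))\,\sigma,\qquad\mu=(1-\delta)\mu_0+\delta\nu_\ell ,
\end{equation}
where $Z$ is the normalising constant. We will use that $H$ and $I_N$ are convex.
\begin{lemma}\label{lem: mixture}
With $M'=\min(M,N-1)$, the measure $\mu$ satisfies
\[
S-H\geq(1-\delta)\log Z-M\log\int(1+u)s+\delta\pa{M'\int\log(1+u(v_1))\,d\nu_\ell+\log\delta-2}.
\]
\end{lemma}
\begin{proof}
Let $u_j=u$ for $j\leq M$ and $u_j=0$ otherwise. Use $H_j\geq\E\log f_j-\log\int f_js$, with $f_j=1+u_j$ for $j<N$ and $f_N=1+u_N+\delta G$. We have $\log\int f_Ns\leq\log\int(1+u_N)s+2\delta$. Bound $f_N$ from below by $1+u_N$ under $\mu_0$, and by $\delta G$ under $\nu_\ell$. Since $\sum_j\int\log(1+u_j)\,d\mu_0=H(\mu_0)+\log Z$ and $H\leq(1-\delta)H(\mu_0)+\delta H(\nu_\ell)$, the claim follows.
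\end{proof}
\begin{proof}[Proof of $(ii)$]
Take $M=N$. Fix $u$ equal to a positive constant near the origin, with $\int u\gamma=\int v^2u\gamma=0$ and $\int v^4u\gamma\neq0$. Let $f=(1+u)\gamma$ and $\Sigma^2=\int v^4f-1$, so that $\Sigma^2\neq2$. Let $p_N$ be the density of the sum of the squares of $N$ independent variables with law $f$. The local limit theorem of \cite{CCRLV} (see also \cite[Theorem 6.1]{Einav}) applies to bounded densities with unit second moment and finite fourth moment, and states that
\[
\sup_{t>0}\left|\sqrt N\,\Sigma\,p_N(t)-\gamma\pa{\frac{t-N}{\sqrt N\,\Sigma}}\right|\longrightarrow0 .
\]
Thus $Z=p_N(N)/\chi_N(N)\to\sqrt2/\Sigma$. The marginal of $\mu_0$ is $f(v)p_{N-1}(N-v^2)/p_N(N)$, which is at most $Cf$ and converges to $f$. On $[-1,1]$,
\[
s=\gamma\pa{1-\frac{v^4-6v^2+3}{4N}+O(N^{-2})},
\]
so $N\log\int(1+u)s\to-\frac14(\Sigma^2-2)$. The sum of the first two terms in Lemma \ref{lem: mixture} therefore tends to $\frac12(\tau-1-\log\tau)>0$, where $\tau=\Sigma^2/2$. By \eqref{eq: cap} and Chebyshev's inequality, we can fix $\ell$ so small that $\int\log(1+u(v_1))\,d\nu_\ell\geq c$. This gives $S-H\geq c(1+\delta N)\geq cN^{(4-k)_+/2}$.

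The bounds $\cM_k\leq C$, $I_N\leq CN$ and $H\leq CN$ follow from \eqref{eq: cap}, the bound on the marginal of $\mu_0$, and the boundedness of $u'$ and $\log(1+u)$. For $j<N$ we have $\Pi_j\to f\neq\gamma$, so Pinsker's inequality gives $H\geq S/2\geq cN$.

As for the pole condition, under $\nu_\ell$ we have $1-v_j^2/N\geq\ell^2$ for all $j$. The marginal of $\mu_0$ is at most $C(3/2)^Ns$, and for fixed $a$ the integral of $(3/2)^N(1-v^2/N)^{-a}s$ over $\{1-v^2/N<1/10\}$ tends to zero.
\end{proof}
For the last case the perturbation $u$ has to depend on $N$. Let $2<k<8$ and $\epsilon=(\delta\log N)^{1/4}$. Fix an integer $r\geq1$ such that $\epsilon^{4r}\leq N^{-11}$ for large $N$. Fix a smooth even function $U$ supported in $[-1,1]$, with $U=1$ on $[-\frac12,\frac12]$ and $\int v^{2i}U=0$ for $0\leq i<r$. Set
\[
u(v)=\epsilon\,U(v/\epsilon^2),\qquad M=\lfloor N/(4r)\rfloor .
\]
The vanishing moments make the constraint on the energy almost invisible to $u$. More precisely, we prove the following in the Appendix.
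\begin{lemma}\label{lem: oscillation}
Let $n\in\{N-1,N\}$, $N/2\leq\rho^2\leq N$ and $1\leq m\leq M$. The mean of $\prod_{j\leq m}u(v_j)$ over $\mathbb S^{n-1}(\rho)$ is at most $(CN^{-11})^m$ in absolute value.
\end{lemma}
\begin{proof}[Proof of $(i)$ for $2<k<8$]
Consider \eqref{eq: mixture} with these $u$ and $M$, and with $\ell=c_0\epsilon^2$. Expanding the products, Lemma \ref{lem: oscillation} gives $Z=1+O(N^{-10})$ and $\int us=O(N^{-11})$. It also shows that the $j$-th marginal of $\mu_0$ is $(1+u_j)(1+O(N^{-10}))s$ for $v^2\leq N/2$. For $v^2>N/2$ this marginal is at most $2(1+C\epsilon)^Ns\leq Ce^{-N/10}$. Therefore $\cM_k(\mu_0)\leq C$, and
\[
H(\mu_0)\leq M\int(u+u^2)s+O(N^{-9})\leq CN\epsilon^4,\qquad I_N(\mu_0)\leq CM\int(u')^2dv\leq CN .
\]
By \eqref{eq: cap}, $\delta H(\nu_\ell)\leq CN\epsilon^4$ and $\delta I_N(\nu_\ell)\leq CN$. So $\mu$ satisfies $\cM_k\leq C$, $I_N\leq CN$ and $H\leq CN\epsilon^4$.

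By Chebyshev's inequality, $\nu_\ell(|v_1|>\epsilon^2/2)\leq20c_0^2$. For a small fixed $c_0$ we thus have $\int\log(1+u(v_1))\,d\nu_\ell\geq\epsilon/2$. Since $\delta\geq N^{-3}$ and $N\epsilon\geq N^{1/4}$, Lemma \ref{lem: mixture} gives
\[
S-H\geq c\delta N\epsilon-C\delta\log N-CN^{-10}\geq c\delta N\epsilon .
\]
In particular $H>0$, and $S/H-1\geq c\delta\epsilon^{-3}=c\,\varepsilon_k(N)$.
\end{proof}

\section{Final Remarks}\label{sec: final}
\begin{itemize}
\item In case $(b)$ of Theorem \ref{thm: Einav} one may discard the Fisher information instead of the pole condition. Indeed, $-\log(1-y)-y\leq Cy^2\log N+N^{-2}(1-y)^{-1}$ on $[0,1)$, so
\[
\cP\leq C\cM_4\log N+\frac1{2N}\sum_j\E(1-v_j^2/N)^{-1}.
\]
When $H\geq C_HN$, Theorem \ref{thm: additive}$(i)$ then gives the error $N^{-\min(1,(k-2)/2)}\log N$ with no regularity assumption.
\item Inequality \eqref{eq: gaussian subadditivity} holds for all densities. For symmetric densities it is a quantitative form of the asymptotic semicontinuity of $H/N$ proved in \cite{CCRLV}.
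\item The measures $\nu_\ell$, with $\ell\to0$, show that the constant in \eqref{eq: weighted} cannot be smaller than $1$. We do not know whether it can be taken equal to $1$.
\item By \eqref{eq: fisher comparison}, our rates are optimal both under a bound on $\cI$ and under a bound on $I_N(F)/N$. We make no such claim for the smaller class defined by condition $(a)$ of Theorem \ref{thm: Einav}.
\item Theorem \ref{thm: main} does not by itself give an entropy production estimate for Kac's model. The induction of \cite{Carlen} passes through conditional densities, and these need not inherit the bounds on $\cM_k$ and $\cI$.
\end{itemize}

\appendix
\section{Additional Proofs.}
\begin{proof}[Proof of Lemma \ref{lem: conditioning}]
Let $\rho^2=N(1-\theta)$. For $t=v^2<\rho^2$ we have $\kappa_J=\kappa_0e^{g(t)}$, where $\kappa_0=\lambda_{N-m}/(\lambda_N\sqrt{1-\theta})\leq(1-\theta)^{-1/2}$ and
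\[
g(t)=\frac{N-m-3}2\log\pa{1-\frac t{\rho^2}}-\frac{N-3}2\log\pa{1-\frac tN}.
\]
Differentiating,
\[
g'(t)=\frac{m(N-t)-(N-3)N\theta}{2(N-t)(\rho^2-t)} .
\]
As $m\leq N\theta/4$ and $N\geq12$, the numerator is at most $-N^2\theta/2$. So $g'\leq-\frac\theta{4(1-\theta)}$, which proves $(i)$.

If $\theta\leq\frac9{10}$ and $t\leq N/20$, the same formula gives $|g'|\leq C\theta$ and $|g''|\leq C\theta/N\leq C\theta^2$. Since $g\leq0$, the first two derivatives of $\kappa_J$ in $t$ are bounded by $C\theta$ and $C\theta^2$. Taylor's formula gives $(iii)$.

For $(ii)$, note that $(1-\theta)^{-1/2}\leq\exp\frac\theta{2(1-\theta)}$, so $(i)$ implies
\[
\log\kappa_J(v)\leq-\frac{\theta v^2}{8(1-\theta)}\qquad\text{for }|v|\geq2 .
\]
Relabel so that $J=\{1,\dots,m\}$ and $|v_1|$ is the largest, and let $\theta_i=v_i^2/N$. By successive conditioning, $K_J=\prod_{i=2}^m\kappa_{\{1,\dots,i-1\}}(v_i)$. Therefore
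\[
\log K_J\leq-\frac N{8(1-\theta_*)}\sum_{l<i}\theta_l\theta_i ,
\]
and $2\sum_{l<i}\theta_l\theta_i=\theta^2-\sum_i\theta_i^2\geq\theta(\theta-\theta_*)$.
\end{proof}
\begin{proof}[Proof of Lemma \ref{lem: oscillation}]
The density of $(v_1,\dots,v_m)$ is $\big(\prod_{i<m}\lambda_{n-i}/\rho\big)\,w(v_1^2+\dots+v_m^2)$, where $i$ starts from $0$ and
\[
w(t)=(1-t/\rho^2)_+^\alpha,\qquad\alpha=\frac{n-m-2}2 .
\]
The prefactor is at most $C^m$. Since $rm\leq N/4\leq\alpha\leq\rho^2$, we have $|w^{(rm)}|\leq1$ on $[0,\rho^2]$. On the support of $\prod_ju(v_j)$ the argument of $w$ is at most $M\epsilon^4<\rho^2$. Apply Taylor's formula of order $r$, with integral remainder, in each of the variables $v_j^2$ in turn. The polynomial parts vanish on integration against $u$, and we obtain
\[
\left|\int_{\R^m}w\Big(\sum_jv_j^2\Big)\prod_ju(v_j)\,dv\right|\leq\pa{\int|u|v^{2r}dv}^m\leq(C\epsilon^{4r})^m\leq(CN^{-11})^m .\qedhere
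\]
\end{proof}

\end{document}
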